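\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\mathrm{dist}}

\title{A Short Proof of the Power Law of Local Search on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In black box local search, an algorithm knows a graph $G$ with $n$ vertices and must find a local minimum of an unknown function on the vertices by asking for its values. Br\^anzei, Choo, and Recker proved that a randomized algorithm needs $\Omega(n^{1.5}/g)$ queries, where $g$ is the vertex congestion of $G$, and deduced a bound of $\Omega(\sqrt n/\log n)$ for constant degree expanders. Their proof goes through a new form of the relational adversary method.

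We prove their theorem with one coupling and one union bound: we let the hidden walk grow by one random path per query, and show that the algorithm is unlikely to notice. The proof uses no outside results, and it gives the stronger bound $\Omega(n/\sqrt g)$.

A variation of the argument, combined with Cheeger's inequality, gives $\Omega(\sqrt n)$ on constant degree expanders. This matches the upper bound of Aldous up to a constant factor.
\end{abstract}

\section{Introduction}

Local search improves a candidate solution by small changes until no such change helps. The allowed changes form a graph, and the number of function evaluations needed to find a local minimum depends on the shape of this graph. A small separator lets an algorithm discard a large part of the graph cheaply, so one expects well connected graphs to be hard.

Br\^anzei, Choo, and Recker~\cite{BCR24} made this precise using vertex congestion. They showed that if all pairs of vertices can be joined by paths that use each vertex at most $g$ times, then local search takes $\Omega(n^{1.5}/g)$ randomized queries. Their hard inputs are easy to describe: the minimum sits at the end of a walk through random milestones. The analysis is much longer. It establishes a general adversary theorem and then applies it through a series of counting lemmas.

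This paper asks: \emph{can the hardness of these inputs be seen directly?} It can, by comparing the true execution of the algorithm with one in which the walk is built while the queries are being made. In the second execution each query is independent of the later milestones, so no conditional distribution has to be analyzed.

\paragraph{Roadmap to the paper.}
Section~\ref{sec:model} fixes the model, Section~\ref{sec:contributions} states the results, and Section~\ref{sec:related} reviews earlier work. The whole proof of the congestion theorem is in Sections~\ref{sec:defs}--\ref{sec:helpers}. Section~\ref{sec:expansion} proves the tight bound for expanders, using one published inequality that is stated in Appendix~\ref{app:prior}.

\section{Model}\label{sec:model}

Throughout, $G=(V,E)$ is a connected undirected graph on $V=[n]$, where $n\ge2$. We write $\Delta$ for its maximum degree and $\dist$ for its shortest path distance. A \emph{local minimum} of $f:V\to\mathbb R$ is a vertex none of whose neighbors has a smaller value. An algorithm knows $G$, and a query at $v$ returns $f(v)$.

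\paragraph{Query complexity.}
Consider the randomized algorithms that output a local minimum with probability at least $9/10$ for every $f$. The cost of such an algorithm is its expected number of queries on the worst $f$. The \emph{randomized query complexity} $R(G)$ is the infimum of these costs.

\paragraph{Congestion.}
An \emph{all-pairs set of paths} contains one path $P^{u,v}$ from $u$ to $v$ for each of the $n^2$ ordered pairs $(u,v)$, with $P^{u,u}=(u)$. The \emph{vertex congestion} $g$ of $G$ is the least integer such that, in some all-pairs set, every vertex lies on at most $g$ paths. Each vertex starts $n$ of the paths, so $n\le g\le n^2$.

\paragraph{Expanders.}
For $\beta>0$, the graph is a \emph{$\beta$-expander} if at least $\beta|S|$ edges leave every set $S\subseteq V$ with $|S|\le n/2$. Taking $|S|=1$ shows that $\beta\le\Delta$.

\section{Our contributions}\label{sec:contributions}

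\subsection{Lower bounds for local search via congestion}

Our main contribution is a short proof of the following theorem.

\begin{theorem}\label{thm:congestion}
Every connected graph $G$ with $n\ge2$ vertices and vertex congestion $g$ satisfies
\[
R(G)\;\ge\;\frac{n}{20\sqrt g}\;\ge\;\frac{n^{1.5}}{20\,g}\,.
\]
\end{theorem}

The second inequality is just $g\ge n$. Thus Theorem~\ref{thm:congestion} contains the $\Omega(n^{1.5}/g)$ theorem of~\cite{BCR24} and improves it by a factor of $\sqrt{g/n}$.

\paragraph{High level approach.}
The hidden walk consists of $T$ paths that join consecutive random milestones. Imagine answering the $t$-th query as if the walk had only its first $t$ paths. Then the $t$-th query is chosen with knowledge of at most $t-1$ milestones, and both endpoints of every path after the $t$-th are independent of it. Such a path contains the query with probability at most $g/n^2$. There are $\binom T2$ pairs of a query and a later path. So when $T$ is a small multiple of $n/\sqrt g$, all the imagined answers are likely to be the true ones. But the imagined answers do not depend on the last milestone, which is the only local minimum.

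\subsection{Lower bounds for local search via expansion}

Constant degree regular expanders have congestion $O(n\log n)$ by a routing theorem of~\cite{BFU99}, and this is how~\cite{BCR24} obtain $\Omega(\sqrt n/\log n)$. The same step turns Theorem~\ref{thm:congestion} into $\Omega(\sqrt{n/\log n})$. By using a random walk instead, we can avoid both the routing theorem and the logarithm.

\begin{theorem}\label{thm:expansion}
Every $\beta$-expander $G$ with $n\ge2$ vertices and maximum degree $\Delta$ satisfies
\[
R(G)=\Omega\!\left(\frac{\beta\sqrt n}{\Delta\sqrt{\log(2\Delta/\beta)}}\right),
\]
where the implied constant is absolute.
\end{theorem}

\subsection{Corollaries for expanders, Cayley graphs, and the hypercube}

Steepest descent from the best of a random sample of vertices makes $O(\sqrt{n\Delta})$ queries in expectation on every graph~\cite{Ald83,Aar06}. Together with Theorem~\ref{thm:expansion}, this gives the exact order of growth on expanders.

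\begin{corollary}\label{cor:expanders}
For constant $\beta$ and $\Delta$, every $\beta$-expander with $n$ vertices and maximum degree $\Delta$ has $R(G)=\Theta(\sqrt n)$.
\end{corollary}

Theorem~\ref{thm:congestion} also applies to graphs with symmetry.

\begin{corollary}\label{cor:cayley}
An undirected Cayley graph with $n$ vertices and diameter $d$ has $R(G)=\Omega(\sqrt{n/d})$. In particular, the hypercube $\{0,1\}^k$ has $R(G)=\Omega(2^{k/2}/\sqrt k)$.
\end{corollary}

The corresponding bounds in~\cite{BCR24} are $\Omega(\sqrt n/d)$ and $\Omega(2^{k/2}/k)$. For the hypercube, the tight bound $\Theta(2^{k/2}\sqrt k)$ is known from~\cite{Zha09}.

\section{Related work}\label{sec:related}

Aldous~\cite{Ald83} introduced lower bounds for local search based on a hidden random walk, for the hypercube. Aaronson~\cite{Aar06} replaced the probabilistic analysis by the relational adversary method, and Zhang~\cite{Zha09} used that method to get tight bounds on the hypercube and on grids of dimension at least four. Dinh and Russell~\cite{DR10} treated vertex transitive graphs, with walks made of fixed paths between random points.

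For general graphs, Santha and Szegedy~\cite{SS04} gave a bound in terms of the separation number. It was improved for randomized algorithms in~\cite{BCR24} by a separate theorem, which we do not revisit. Br\^anzei and Recker~\cite{BR24a} proved bounds in terms of mixing time and spectral gap. These give another proof of $\Omega(\sqrt n/\log n)$ on expanders, again through the adversary theorem of~\cite{BCR24}.

In the quantum model, Br\^anzei and Recker~\cite{BR24b} proved $\Omega(n^{3/4}/\sqrt g)$. The collection~\cite[Section 10.33.38]{Sen26} lists, as a claim, a stronger quantum bound for $g\le n^{2-\delta}$, which gives $\Omega((n/\log n)^{1/3})$ on expanders; we know that work only from its summary. When the number of rounds of interaction is limited, lower bounds that avoid the adversary method appear in~\cite{BL22} for grids and in~\cite{BPP26} for all connected graphs. None of these stated bounds implies Theorem~\ref{thm:congestion}.

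\subsection{Comparison with prior works}

Our hard inputs are not new. In Theorem~\ref{thm:congestion} we use the staircases of~\cite{BCR24}, which build on~\cite{Aar06,DR10}, except that we choose a different length and allow milestones to repeat. In Theorem~\ref{thm:expansion} we use the random walk inputs of~\cite{BR24a}.

The idea of answering the $t$-th query with a function that depends only on the first $t$ random choices is also known. It is standard in lower bounds for continuous optimization, where the random choices are directions in a space of high dimension; see, e.g.,~\cite{Nem94,WS16,GKNS21}. What we add is the observation that it applies to staircases, with congestion bounding the chance that a query runs ahead of the walk.

This replaces the whole analysis in~\cite{BCR24}: the adversary theorem, the reduction to a decision problem, the weighted relation, the division into good and bad sequences, the symmetrization by multiplicities, and the counting lemmas. One source of difficulty there is the path that leaves the last milestone shared by two staircases, since its starting point is not random. Our imagined run uses that path to answer the query, so it needs no estimate.

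\section{Lower bound for local search via congestion}\label{sec:congestion}

\subsection{Basic definitions}\label{sec:defs}

\begin{definition}[Staircase and value function]
A \emph{staircase} is a sequence $W=(w_0,\dots,w_m)$ with $w_0=1$ in which consecutive vertices are equal or adjacent. Its \emph{value function} is
\[
f_W(v)=\begin{cases}
-\max\{i: w_i=v\} & \text{if $W$ visits $v$},\\
\dist(v,1) & \text{otherwise}.
\end{cases}
\]
\end{definition}

The definition shows at once that extending a staircase changes values only at the newly visited vertices:
\begin{equation}\label{eq:prefix}
f_{(w_0,\dots,w_s)}(v)=f_{(w_0,\dots,w_m)}(v)\qquad\text{if } s\le m \text{ and } v\notin\{w_{s+1},\dots,w_m\}.
\end{equation}

\begin{definition}[$T$-step algorithm]
A \emph{$T$-step algorithm} is a deterministic rule that names vertices $q_1,\dots,q_T$. The first $T-1$ are queries and $q_T$ is the output. Each $q_t$ is a function of the $t-1$ answers received before it, defined for every sequence of real answers.
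\end{definition}

We need two standard facts. Their proofs are in Section~\ref{sec:helpers}.

\begin{lemma}\label{lem:unique}
The only local minimum of $f_W$ is the last vertex of $W$.
\end{lemma}

\begin{lemma}[Easy direction of Yao's principle]\label{lem:yao}
Let $T\ge1$ and let $f$ be a random function with finitely many possible outcomes. If every $T$-step algorithm outputs a local minimum of $f$ with probability at most $4/5$, then $R(G)\ge T/10$.
\end{lemma}

\subsection{Proof of the congestion lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:congestion}]
Fix an all-pairs set of paths with congestion $g$, and let $T=\lceil n/(2\sqrt g)\rceil$. Set $x_0=1$ and draw milestones $x_1,\dots,x_T$ independently and uniformly from $V$. Let $P_i=P^{x_{i-1},x_i}$, and let $f_t$ be the value function of the staircase that follows $P_1,\dots,P_t$ in turn. The input is $f_T$. By Lemma~\ref{lem:unique}, its only local minimum is $x_T$.

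\paragraph{An imagined run.}
Take any $T$-step algorithm and run it with the $t$-th query $q_t$ answered by $f_t(q_t)$. Since $f_t$ is determined by $x_1,\dots,x_t$, induction shows that $q_t$ is determined by $x_1,\dots,x_{t-1}$. So $q_t$ is independent of $(x_t,\dots,x_T)$. For $i>t$, the path $P_i$ is therefore a uniform choice among the $n^2$ paths, independent of $q_t$. This gives
\[
\Pr[q_t\in P_i]\le\frac g{n^2}\quad\text{for } 1\le t<i\le T,
\qquad\text{and}\qquad
\Pr[q_T=x_T]=\frac1n\,.
\]

\paragraph{The true run.}
Suppose that none of these $\binom T2+1$ events occurs. By~\eqref{eq:prefix}, we have $f_t(q_t)=f_T(q_t)$ for every $t$. So the imagined run is exactly the run on input $f_T$, and its output $q_T$ is not $x_T$. Hence the algorithm succeeds on $f_T$ with probability at most
\[
\binom T2\frac g{n^2}+\frac1n\;\le\;(T-1)^2\,\frac g{n^2}+\frac1n\;\le\;\frac14+\frac12\;<\;\frac45\,.
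\]
Lemma~\ref{lem:yao} gives $R(G)\ge T/10\ge n/(20\sqrt g)$.
\end{proof}

\subsection{Helper lemmas}\label{sec:helpers}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $W=(w_0,\dots,w_m)$. If $W$ does not visit $v$, then $v\ne1$, and a neighbor $u$ closer to vertex $1$ has $f_W(u)\le\dist(u,1)<f_W(v)$. If $W$ last visits $v$ at time $i<m$, then $w_{i+1}$ is a neighbor of $v$ with value at most $-(i+1)<f_W(v)$. The remaining vertex $w_m$ is the global minimum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:yao}]
Suppose some algorithm has success probability at least $9/10$ and cost less than $T/10$. By Markov's inequality, on each input it makes $T$ or more queries with probability less than $1/10$. Stop it with an arbitrary output when it is about to make a $T$-th query, and pad shorter runs with dummy queries. It now succeeds with probability more than $4/5$ on each input. So some fixed choice of its coins succeeds with probability more than $4/5$ on the random $f$. Defining its behavior arbitrarily on answer sequences that no function produces gives a $T$-step algorithm, a contradiction.
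\end{proof}

\subsection{Corollary for Cayley graphs and the hypercube}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
We use the translated paths of~\cite{DR10,BCR24}. Write the group so that left multiplication preserves edges. For each element $h$, choose a shortest path $Q_h$ from the identity to $h$, and set $P^{u,uh}=u\cdot Q_h$. Given a vertex $v$, an element $h$, and one of the at most $d+1$ positions on $Q_h$, exactly one $u$ puts $v$ at that position. Hence $g\le(d+1)n$, and Theorem~\ref{thm:congestion} applies. The hypercube is the case $n=2^k$, $d=k$.
\end{proof}

\section{Lower bound for local search via expansion}\label{sec:expansion}

The imagined run above concedes a whole path to each query. On a bounded degree expander such a path typically has length of order $\log n$, which accounts for the remaining logarithm. To remove it, we show that an algorithm advances along a random walk by only a constant number of steps per query on average.

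\subsection{Basic definitions}

Let $M$ be the transition matrix of the walk that moves to each neighbor with probability $1/(2\Delta)$ and otherwise stays in place. Put $\gamma=\beta^2/(16\Delta^2)<1$.

The matrix $M$ is symmetric and stochastic with diagonal entries at least $1/2$, so its eigenvalues lie in $[0,1]$. Its conductance is at least $\beta/(2\Delta)$, so by Theorem~\ref{thm:cheeger} its second largest eigenvalue is at most $1-2\gamma\le e^{-2\gamma}$. The spectral decomposition then gives $M^k(u,v)\le 1/n+e^{-2\gamma k}$ for all $u,v,k$. With $K=\lceil(\ln n)/(2\gamma)\rceil$, it follows that
\begin{equation}\label{eq:mixing}
M^K(u,v)\le\frac2n
\qquad\text{and}\qquad
M^k(u,v)\le 2e^{-2\gamma k}\quad\text{for } 0\le k<K.
\end{equation}

\subsection{Proof of the expansion lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $C=\lceil\gamma^{-1}\ln(16/\gamma)\rceil$. Since $C=O\bigl((\Delta/\beta)^2\log(2\Delta/\beta)\bigr)$, it suffices to show $R(G)=\Omega(\sqrt{n/C})$. If $n<8C$, this follows from Theorem~\ref{thm:congestion}, which gives $R(G)\ge1/20$. Otherwise set
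\[
T=\bigl\lfloor\sqrt{n/(8C)}\bigr\rfloor\ge1\qquad\text{and}\qquad L=CT.
\]
Let $(w_0,\dots,w_L)$ be a random walk from vertex $1$ with transition matrix $M$, and let $f_s$ be the value function of $(w_0,\dots,w_s)$. The input is $f_L$.

Fix a $T$-step algorithm. Let $q_t(s)$ be the $t$-th vertex it names on input $f_s$. This vertex is determined by $w_0,\dots,w_s$. Write $q_t=q_t(L)$. For $0\le t\le T$, let $\tau_t$ be the last time the walk visits $\{q_1,\dots,q_t\}$, or $0$ if it never does. Then $0=\tau_0\le\dots\le\tau_T$, and by Lemma~\ref{lem:unique} success implies $\tau_T=L$.

If $s\ge\tau_{t-1}$, then $f_s$ and $f_L$ agree on $q_1,\dots,q_{t-1}$ by~\eqref{eq:prefix}, so $q_t(s)=q_t$. If $\tau_t>\tau_{t-1}$, then $w_{\tau_t}=q_t$. Together these give
\begin{equation}\label{eq:predict}
w_{\tau_t}=q_t(s)\qquad\text{whenever }\tau_{t-1}\le s<\tau_t.
\end{equation}
We bound the probability that $\tau_T=L$ by considering two cases.

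\paragraph{Case 1: some increment $\tau_t-\tau_{t-1}$ is at least $K$.}
Taking $s=\tau_t-K$ in~\eqref{eq:predict} gives $w_{s+K}=q_t(s)$. For each fixed pair $(t,s)$ with $t\in[T]$ and $0\le s\le L-K$, this equality has probability at most $2/n$, by the Markov property and~\eqref{eq:mixing}. There are at most $TL$ pairs, so this case has probability at most $2TL/n\le1/4$.

\paragraph{Case 2: all increments are less than $K$, and $\tau_T=L$.}
Fix integers $0=s_0\le\dots\le s_T=L$ whose increments $k_t=s_t-s_{t-1}$ are less than $K$. If $\tau_t=s_t$ for all $t$, then by~\eqref{eq:predict} the event
\[
A_t=\{w_{s_t}=q_t(s_{t-1})\}
\]
occurs for each $t$ with $k_t>0$. The event $A_t$ is determined by $w_0,\dots,w_{s_t}$. By~\eqref{eq:mixing}, its probability given $w_0,\dots,w_{s_{t-1}}$ is at most $2e^{-2\gamma k_t}$. So all these events occur with probability at most
\[
\prod_{t=1}^T2e^{-2\gamma k_t}=e^{-\gamma L}\prod_{t=1}^T2e^{-\gamma k_t},
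\]
where the indices with $k_t=0$ only contribute factors of $2$. Sum over all choices of $k_1,\dots,k_T$ and use $\sum_{k\ge0}e^{-\gamma k}\le2/\gamma$. This case then has probability at most
\[
e^{-\gamma L}\left(\frac4\gamma\right)^T=\left(\frac{4e^{-\gamma C}}\gamma\right)^T\le\frac14\,.
\]

\paragraph{Combining the bounds.}
The algorithm succeeds with probability at most $1/2$. By Lemma~\ref{lem:yao}, $R(G)\ge T/10=\Omega(\sqrt{n/C})$.
\end{proof}

\appendix

\section{Theorems from prior work}\label{app:prior}

Theorem~\ref{thm:congestion} needs nothing from this appendix. Theorem~\ref{thm:expansion} uses Cheeger's inequality for Markov chains, which we state in the symmetric case.

\begin{theorem}[Sinclair and Jerrum~\cite{SJ89}]\label{thm:cheeger}
Let $M$ be the transition matrix of an irreducible, aperiodic Markov chain on $[n]$, and suppose $M$ is symmetric. Define its conductance by
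\[
\Phi=\min_{0<|S|\le n/2}\ \frac1{|S|}\sum_{u\in S,\ v\notin S}M(u,v).
\]
Then the second largest eigenvalue of $M$ is at most $1-\Phi^2/2$.
\end{theorem}

\end{document}
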